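# When is a minority overwhelmed? The exact steady state of a preferred-degree network with homophily

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a dynamic network of $N$ agents in two communities, who add and cut links to approach a preferred degree $\kappa$, with a homophily bias $J$. Its nonequilibrium steady state has so far been described by simulations and mean-field approximations. We prove that, as $\kappa\to\infty$ with $\kappa/N\to0$, the steady state converges to an explicit limit for all community sizes and all $-1<J<1$. The link densities, the fractions of agents adding links and the polarization follow in closed form, as does the degree distribution of every community below the overwhelming threshold. The overwhelming transition is shown to be a continuous phase transition on an explicit line $J_c<-1/3$. We obtain the minority's excess degree, whose limit had been conjectured to exist, and a sum rule valid for every $\kappa$.

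## I. Introduction

Individual-based models explain how simple local rules produce social structure [1]. One such rule is homophily, the preference for ties with similar people [2]. Its opposite, heterophily, raises the degree of minorities in growing networks [3]. In preferred-degree networks (PDNs), agents keep adding and cutting links to approach a target degree [4,5]. This dynamics generally violates detailed balance. Exact solutions are known for extreme introverts and extroverts, where detailed balance is restored [6].

Li, Mobilia, Rucklidge and Zia [7] introduced a two-community PDN with homophily. They gave a mean-field theory for communities of equal size. For unequal sizes their simulations revealed an "overwhelming transition": under strong heterophily, the minority's degree far exceeds the preferred one. Their companion paper [8] treats unequal sizes with two complementary mean-field theories and estimates the transition line. It also conjectures that the minority's relative excess degree has a nontrivial thermodynamic limit. These theories assume that correlations and differences between agents can be neglected, and that the network settles at the mean-field fixed point. To our knowledge these assumptions have not been proved, even for $J=0$.

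Here we solve the steady state in the regime $1\ll\kappa\ll N$ without such assumptions, and we prove the conjecture. The balance equations and the birth-death description of degrees come from Refs. [4,7,8], and we claim no priority for their mean-field consequences. The new result is a theorem that makes one explicit solution exact in both phases and on the critical line.

The main ingredient is a Lyapunov function for the whole link matrix. We also borrow the cut norm [9], in its sparse normalization [10], and the $L^1$ contraction argument for monotone difference schemes [11]. Finite-time limit theorems for dense dynamic graphs are given in Ref. [12]. The present problem concerns a sparse graph at stationarity, with discontinuous rates.

Section II defines the model and states the theorem. Sections III and IV give the solution for equal and unequal communities. Section V contains the proof, Sec. VI treats polarization, and Sec. VII concludes.

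## II. Model formulation and general properties

Each of $N$ nodes has a fixed opinion $\sigma_i=\pm1$, and a fraction $n_\pm$ holds opinion $\pm1$. We take $m=n_+-n_-\in(-1,0]$, so that $+$ is the minority. The preferred degree $\kappa$ is a half-integer, and $-1<J<1$. Set
$$B=\frac{1+J}{1-J},\qquad B_{ij}=B^{\sigma_i\sigma_j},\qquad c_{ij}=\frac{1-J\sigma_i\sigma_j}{2}.$$
When a node $i$ of degree $k_i$ is updated, it acts as follows [7]:

- If $k_i>\kappa$ (a *cutter*), it picks a neighbor $j$ uniformly and cuts the link with probability $c_{ij}$.
- If $k_i<\kappa$ (an *adder*), it picks a nonneighbor $j$ uniformly and adds the link with probability $c_{ij}B_{ij}$.

We update each node at unit rate in continuous time. This preserves the stationary distributions, and the time unit is one Monte Carlo step (MCS).

The average in any stationary distribution is written $\langle\cdot\rangle$. We put $\mathrm{av}_i=N^{-1}\sum_i$, $\mathrm{av}_{ij}=N^{-2}\sum_{i,j}$ and $x_+=\max(x,0)$. Constants $C$ depend only on $m$ and $J$. Quantities that depend only on opinions carry either node or community indices.

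Let $\alpha_\sigma$ be the fraction of adders in community $\sigma$, and $p_\sigma(k)$ its stationary degree distribution. With $A$ the adjacency matrix, define
$$W_{ij}=\frac N\kappa A_{ij},\quad z_i=\frac{k_i}{\kappa},\quad a_i=\mathbf 1_{k_i<\kappa},\quad g_i=\frac{1-a_i}{\max(1,z_i)}.$$
We compare matrices in the cut norm,
$$\|X\|=\max_{f,f'\in[-1,1]^N}\big|\mathrm{av}_{ij}\,X_{ij}f_if'_j\big|.$$

### A. Two exact properties

*Sparsity.* In any steady state,
$$\text{every set }S\text{ of nodes spans at most }\lceil\kappa\rceil|S|\text{ links.}\tag{1}$$
To see this, consider the graphs whose links can be oriented with all out-degrees at most $\lceil\kappa\rceil$. They satisfy (1). This class is closed under the dynamics, since a new link can be oriented away from the adder that made it. It can be reached from any graph by cutting until no cutter remains. All other graphs are therefore transient.

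*Sum rule.* Let $U$ be the sum of $1/c_{ij}$ over all links. Updating a cutter lowers $U$ by exactly $1$ on average. Updating an adder $i$ raises it, on average, by the mean of $B_{ij}$ over the nonneighbors of $i$. This mean differs from $\mathrm{av}_jB_{ij}$ by at most $|B-B^{-1}|\lceil\kappa\rceil/N$. Since $U$ has zero mean drift,
$$\Big|\sum_\sigma n_\sigma\big(1+n_\sigma B+n_{-\sigma}B^{-1}\big)\langle\alpha_\sigma\rangle-1\Big|\le|B-B^{-1}|\frac{\lceil\kappa\rceil}{N}.\tag{2}$$

### B. Main result

The limit is described by numbers $w^*_{\sigma\tau}=w^*_{\tau\sigma}\ge0$ and $\alpha^*_\sigma\in[0,1)$ that satisfy
$$w^*_{\sigma\tau}(g^*_\sigma+g^*_\tau)=B_{\sigma\tau}(\alpha^*_\sigma+\alpha^*_\tau),\qquad z^*_\sigma\ge1,\qquad \alpha^*_\sigma(z^*_\sigma-1)=0,\tag{3}$$
where $z^*_\sigma=\sum_\tau n_\tau w^*_{\sigma\tau}$ and $g^*_\sigma=(1-\alpha^*_\sigma)/z^*_\sigma$. The first equation balances link creation and removal. The last says that a community either sits at its preferred degree or has no adders. A solution is constructed in Sec. IV A.

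For a community with $\alpha^*_\sigma>0$, put
$$b_{\sigma\tau}=n_\tau c_{\sigma\tau}B_{\sigma\tau},\qquad d_{\sigma\tau}=n_\tau c_{\sigma\tau}w^*_{\sigma\tau},\qquad \Omega_\sigma=\sum_\tau(b_{\sigma\tau}+d_{\sigma\tau}),$$
and define the rates
$$R^a_\sigma(k)=\sum_\tau b_{\sigma\tau}(\mathbf 1_{k<\kappa}+\alpha^*_\tau),\qquad R^c_\sigma(k)=\sum_\tau d_{\sigma\tau}(\mathbf 1_{k>\kappa}+g^*_\tau).\tag{4}$$
Let $r_<=R^c_\sigma/R^a_\sigma$ for $k<\kappa$, and $r_>=R^a_\sigma/R^c_\sigma$ for $k>\kappa$. By (3), $R^a_\sigma-R^c_\sigma$ equals $(1-\alpha^*_\sigma)\Omega_\sigma$ below $\kappa$ and $-\alpha^*_\sigma\Omega_\sigma$ above it. Hence $r_<,r_><1$, and the distribution on $\mathbb Z$
$$p^*_\sigma(k)=\begin{cases}\alpha^*_\sigma(1-r_<)\,r_<^{\lfloor\kappa\rfloor-k},&k<\kappa,\\[2pt](1-\alpha^*_\sigma)(1-r_>)\,r_>^{k-\lceil\kappa\rceil},&k>\kappa\end{cases}\tag{5}$$
satisfies $R^a_\sigma(k)p^*_\sigma(k)=R^c_\sigma(k+1)p^*_\sigma(k+1)$ for all $k$.

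**Theorem.** *Fix $m\in(-1,0]$ and $J\in(-1,1)$, and let $\kappa\to\infty$ with $\kappa/N\to0$. In any steady state:*

*(i) $\langle\|W-w^*\|\rangle\to0$;*

*(ii) $\langle|\alpha_\sigma-\alpha^*_\sigma|\rangle\to0$ for both communities;*

*(iii) if $\alpha^*_\sigma>0$, then $\sum_k|p_\sigma(k)-p^*_\sigma(k)|\to0$.*

By (i), almost every node of opinion $\sigma$ has $\kappa[n_\tau w^*_{\sigma\tau}+o(1)]$ neighbors of opinion $\tau$. The mean degree $\mu_\sigma$ of the community obeys $\mu_\sigma/\kappa\to z^*_\sigma$.

## III. Symmetric case, $m=0$

For equal communities, the sum rule (2) controls the total fraction of adders $\alpha$:
$$\Big|\langle\alpha\rangle-\frac{1-J^2}{2}\Big|\le\frac{2|J|\lceil\kappa\rceil}{N}.$$
This mean-field value [7] is therefore exact as $N\to\infty$ at *every* $\kappa$. That explains its accuracy in the simulations of Ref. [7] at $\kappa=4.5$.

Equation (3) is solved by $\alpha^*_\pm=(1-J^2)/2$, $w^*_{+-}=2/(1+B^2)$ and $w^*_{\sigma\sigma}=B^2w^*_{+-}$. The fraction of cross-links thus tends to $\frac12-J/(1+J^2)$, and (5) holds with
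$$r_<=\frac{1-J^2}{3-J^2},\qquad r_>=\frac{1+J^2}{3+J^2}.$$
These are the predictions of Ref. [7], which the theorem shows to be asymptotically exact.

## IV. Asymmetric case, $m\neq0$

### A. Fractions of adders and cross-links

The following construction also covers $m=0$. Given a trial value $w\in[0,1/n_+]$ for $w^*_{+-}$, set
$$y_\sigma=(1-n_{-\sigma}w)_+,\quad w^*_{\sigma\sigma}=\frac{y_\sigma}{n_\sigma},\quad\alpha^*_\sigma=\frac{y_\sigma}{n_\sigma B+y_\sigma},\quad z^*_\sigma=\max(1,n_{-\sigma}w).\tag{6}$$
All of (3) then holds except the cross-link equation, which reads
$$S(w)\equiv Bw(g^*_++g^*_-)-\alpha^*_+-\alpha^*_-=0.$$
The function $S$ is continuous and strictly increasing, with $S(0)<0<S(1/n_+)$. It has a unique zero $w^*_\times$, at which $\alpha^*_->0$. The limiting fraction of cross-links in community $\sigma$ is $\rho_\sigma=n_{-\sigma}w^*_\times/z^*_\sigma$.

The minority has adders exactly when $w^*_\times<1/n_-$, that is, when
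$$S(1/n_-)=\frac{2n_-^2B^2+|m|B-n_-|m|}{n_-(n_-^2B+|m|)}$$
is positive. This means $J>J_c$, where
$$\boxed{J_c=\frac{B_c-1}{B_c+1},\qquad B_c=\frac{\sqrt{m^2+|m|(1+|m|)^3}-|m|}{(1+|m|)^2}.}\tag{7}$$

For $J\ge J_c$, clearing denominators in $S=0$ shows that $w^*_\times$ is the smaller root of
$$\big[1-m^2+(1+m^2)B^2\big]w^2-\big[4+(1+m^2)B+2B^2+(1-m^2)B^3\big]w+2(2+B)=0.\tag{8}$$
Equation (6) then gives the other quantities.

### B. Degree distributions and the overwhelming transition

For $J>J_c$, both communities have $\mu_\sigma/\kappa\to1$ and the two-sided exponential distribution (5).

For $J<J_c$, we have $\alpha^*_+=0$ and $\rho_+=1$, and $S=0$ reduces to a linear equation. It gives $w^*_\times=z^*_+/n_-$ and
$$\boxed{\frac{\mu_+-\kappa}{\kappa}\to z^*_+-1=\frac{n_-|m|-|m|B-2n_-^2B^2}{n_+n_--n_+B+n_-^2B^2}.}\tag{9}$$
This proves the conjecture of Ref. [8]. The majority still follows (5), and (2) gives
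$$\alpha^*_-=\frac{1}{n_-(1+n_-B+n_+/B)}.$$

Three features of the transition follow.

- **It is continuous, with exponent 1.** The function $S$ has positive one-sided slopes at $1/n_-$, and $S(1/n_-)$ has a simple zero at $B_c$. Near the line, $z^*_+-1\propto J_c-J$ on one side and $\alpha^*_+\propto J-J_c$ on the other. Since $1-r_>=\alpha^*_+\Omega_+/R^c_+$, the width of $p^*_+$ diverges as $(J-J_c)^{-1}$.
- **It requires $J<-1/3$, however small the minority.** At $B=1/2$ the numerator of $S(1/n_-)$ is $(n_-^2-m^2)/2>0$, so $B_c<1/2$. The bound is approached as $|m|\to1$. For small $|m|$, $J_c\simeq-1+2\sqrt{|m|}$.
- **The minority degree saturates.** As $J\to-1$, $z^*_+\to n_-/n_+$.

For $m=-0.6$, Eq. (7) gives $J_c=-0.407$, while the simulations of Ref. [8] give about $-0.42$. At $m=J=-0.6$, Eq. (9) gives $z^*_+=8/3$, while the reported distribution peaks near $2.4\kappa$. Those runs have $\kappa/N_+\approx0.3$, so finite-size corrections are expected.

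## V. Proof of the theorem

Subsections A–D prove (i), and subsection E proves (ii) and (iii).

### A. Removing the link noise

Use the slow time $s=t/\kappa$, starting from a steady state. For $i\ne j$, an absent link appears at rate
$$\kappa c_{ij}B_{ij}\Big[\frac{a_i}{N-1-k_i}+\frac{a_j}{N-1-k_j}\Big],$$
and a present link disappears at rate $c_{ij}(g_i+g_j)$. Therefore
$$dW_{ij}=c_{ij}\big[B_{ij}(a_i+a_j)-W_{ij}(g_i+g_j)\big]ds+e_{ij}\,ds+dM_{ij},\tag{10}$$
where $M_{ij}$ is a compensated jump martingale. The error obeys $|e_{ij}|\le C(\kappa/N+A_{ij}+\delta_{ij})$, so (1) gives $\mathrm{av}_{ij}|e_{ij}|\le C\kappa/N$.

Define a symmetric matrix $w(s)\ge0$ by
$$\dot w_{ij}=c_{ij}\big[B_{ij}(a_i+a_j)-w_{ij}(g_i+g_j)\big],\qquad w(0)=W(0).\tag{11}$$
Here $a_i$ and $g_i$ are those of the *actual random network*, so no closure is made. With $\Gamma_i(s)=\int_0^sg_i\,ds'\in[0,s]$, the difference $X=W-w$ is
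$$X_{ij}(s)=e^{-c_{ij}[\Gamma_i(s)+\Gamma_j(s)]}\int_0^se^{c_{ij}(\Gamma_i+\Gamma_j)}(e_{ij}\,ds'+dM_{ij}).$$

On each of the four community blocks, $c_{ij}$ is constant. The prefactor is then a product of a row factor and a column factor in $[0,1]$, and cannot increase the norm. For $s\le T$, the error term contributes at most $CTe^{2T}\kappa/N$.

Test the martingale integral on one block against fixed sign vectors $f,f'$. The result is a martingale $Z$ with jumps at most $\zeta=2e^{2T}/(N\kappa)$ and total jump rate at most $N\kappa$. Hence $\langle e^{\lambda Z}\rangle\le e^{N\kappa T\lambda^2\zeta^2}$ for $0<\lambda\zeta\le1$. Summing over the $4^N$ sign choices and taking $\lambda\zeta=\kappa^{-1/2}$ gives
$$\big\langle\max_{f,f'}Z\big\rangle\le\frac{N\ln4+N\kappa T\lambda^2\zeta^2}{\lambda}=\frac{2e^{2T}(\ln4+T)}{\sqrt\kappa}.$$
Thus, for every fixed $T$,
$$\epsilon_T\equiv\sup_{s\le T}\langle\|X(s)\|\rangle\to0.\tag{12}$$

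### B. A Lyapunov function

Define
$$\phi_{ij}(w)=\frac{w-w^*_{ij}}{B_{ij}+w},\qquad \mathcal V=\mathrm{av}_{ij}\frac1{c_{ij}}\int_{w^*_{ij}}^{w_{ij}}\phi_{ij}(w')\,dw'\ge0.$$
The functions $\phi_{ij}$ are bounded, so (1) gives $\mathcal V(0)\le C$.

Put $\hat z_i=\mathrm{av}_jw_{ij}$, $\hat h_i=1/\max(1,\hat z_i)$ and $h_i=a_i+g_i=1/\max(1,z_i)$. By symmetry, (11) gives
$$\dot{\mathcal V}=2\,\mathrm{av}_i\big[a_i(\hat z_i-z^*_i)-h_i\,\mathrm{av}_j\,w_{ij}\phi_{ij}(w_{ij})\big].$$
We use three estimates:
$$a_i(\hat z_i-z^*_i)\le-(1-\hat z_i)_++2|\hat z_i-z_i|,$$
$$|h_i-\hat h_i|\,\hat z_i\le|\hat z_i-z_i|,\qquad \mathrm{av}_i|\hat z_i-z_i|\le\|X\|.$$
They yield
$$\dot{\mathcal V}\le-2D(w)+C\|X\|,\qquad D(w)=\mathrm{av}_i\big[(1-\hat z_i)_++\hat h_i\,\mathrm{av}_j\,w_{ij}\phi_{ij}(w_{ij})\big].\tag{13}$$

**Lemma 1.** *For every symmetric $w\ge0$, $D(w)\ge0$. For each $\eta>0$ there is $\delta\in(0,1]$, independent of $N$, such that $D(w)\le\delta$ implies $\mathrm{av}_j|w_{ij}-w^*_{ij}|\le\eta$ for all but at most $\eta N$ nodes $i$.*

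The lemma is proved in subsections C and D. We first deduce (i).

Suppose $D\le\delta$, and let $S$ be the exceptional set. Pairs with an endpoint outside $S$ contribute at most $2\|X\|+2\eta$ to $\|W-w^*\|$. By (1), pairs inside $S$ contribute at most $C\eta$. If instead $D>\delta$, we use $\|W-w^*\|\le C$. In both cases,
$$\|W-w^*\|\le2\|X\|+C\eta+CD/\delta.$$
Average over $0\le s\le T$, and use (13) and stationarity:
$$\langle\|W-w^*\|\rangle\le C\eta+\frac C\delta\Big(\epsilon_T+\frac1T\Big).\tag{14}$$
Take the limit (12), then $T\to\infty$, then $\eta\to0$. This proves (i).

### C. Reduction to two variables

Label the communities $H$ and $L$ so that their starred adder fractions satisfy $\alpha_H\ge\alpha_L$. Then $\alpha_H>0$ and $z^*_H=1$. The function
$$\psi_{ij}(w)=w\,[\alpha_H-\phi_{ij}(w)]$$
is strictly concave, and $\psi_{ij}(w^*_{ij})=\alpha_Hw^*_{ij}$.

Let $\bar w_{ij}=w_{ij}$ if $\psi_{ij}(w_{ij})\ge0$, and $\bar w_{ij}=0$ otherwise. Since $\alpha_H<1$, we have $\bar w_{ij}\le C$. Write $\bar\psi_{ij}=\psi_{ij}(\bar w_{ij})\ge0$. Set $\bar h_i=1$ on $H$ and $\bar h_i=1/\max(1,\mathrm{av}_j\bar w_{ij})$ on $L$, so that $\bar h_i\ge\hat h_i$. The identity $\hat h_i\hat z_i=1-(1-\hat z_i)_+$ gives
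$$D\ge\big[\alpha_H-\mathrm{av}_{ij}\,\bar h_i\bar\psi_{ij}\big]+\mathrm{av}_{ij}(\bar h_i-\hat h_i)\bar\psi_{ij}.\tag{15}$$
The last term is nonnegative. We now bound the bracket.

On the $HH$ block, (3) gives $\psi'(w^*_{HH})=\alpha_H-w^*_{HH}/(B+w^*_{HH})=0$. This block therefore contributes at most $\alpha_Hn_H^2w^*_{HH}$ to the average.

Assign every other term to its endpoint in $L$, using the row index on the $LL$ block. For $i\in L$, put
$$x_i=\frac1N\sum_{j\in H}\bar w_{ij},\qquad y_i=\frac1N\sum_{j\in L}\bar w_{ij}.$$
Also set $x^*=n_Hw^*_{LH}$, $y^*=n_Lw^*_{LL}$, $\beta=n_H/B$ and $\beta'=n_LB$. By Jensen's inequality, node $i$ contributes at most $G(x_i,y_i)/N$, where
$$G(x,y)=\frac{\Psi_\times(x)+\Psi_\odot(y)}{\max(1,x+y)}+\Psi_\times(x),$$
$$\Psi_\times(x)=x\Big[\alpha_H-\frac{x-x^*}{\beta+x}\Big],\qquad\Psi_\odot(y)=y\Big[\alpha_H-\frac{y-y^*}{\beta'+y}\Big].$$

**Lemma 2.** *On $x,y\ge0$, the function $G$ has its unique maximum $G^*=\alpha_H(1+x^*)$ at $(x^*,y^*)$.*

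Because $z^*_H=1$, we have $n_LG^*+\alpha_Hn_H^2w^*_{HH}=\alpha_H$. Lemma 2 and (15) then give $D\ge0$.

For the second part of Lemma 1, take any sequence of matrices, of any sizes, with $D\to0$. The deficit in each bound above must vanish. On the bounded range of $\bar w$, each $\psi$ is uniformly concave, $\bar h_i$ is bounded below, and $G$ is continuous with a unique maximizer. It follows that $\mathrm{av}_{ij}|\bar w_{ij}-w^*_{ij}|\to0$.

Hence, for all but a vanishing fraction of nodes, $\bar h_i\to1/z^*_i$ and $\mathrm{av}_j\bar\psi_{ij}\to\alpha_Hz^*_i>0$. The last term of (15) then forces $\hat h_i\to1/z^*_i$, and so $\hat z_i\le z^*_i+o(1)$, again outside a vanishing fraction. Since $w\ge\bar w$ and $\mathrm{av}_j\bar w_{ij}\to z^*_i$, these rows satisfy $\mathrm{av}_j|w_{ij}-w^*_{ij}|\to0$. This proves Lemma 1, given Lemma 2.

### D. Proof of Lemma 2

Write $z=x+y$, $z^*=x^*+y^*$ and $K=\beta+x^*$. Equation (3) becomes
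$$\frac{x^*}{K}\Big(1+\frac1{z^*}\Big)=\alpha_L+\alpha_H,\qquad\frac{y^*}{\beta'+y^*}=\alpha_L,\qquad\alpha_L(z^*-1)=0.\tag{16}$$
Define $\omega$ by $\omega\beta=x^*/z^*-\alpha_LK$.

If $z^*=1$, then $\omega=(\alpha_H-\alpha_L)/(2-\alpha_H-\alpha_L)$. If $z^*>1$, then $\alpha_L=y^*=0$ and $\omega=1/\beta$, with $\beta=1/\alpha_H+x^*(1/\alpha_H-1)\ge2/\alpha_H-1$. In both cases,
$$0\le\omega\le\frac{\alpha_H}{2-\alpha_H}<1,\qquad\omega\beta\le1.\tag{17}$$

By (16), $\Psi_\times'(x^*)=\alpha_H-x^*/K\ge0$ and $\Psi_\odot'(y^*)=\alpha_H-\alpha_L\ge0$. So $\Psi_\times$ and $\Psi_\odot$ increase strictly up to $x^*$ and $y^*$. If $z<1$, we can raise coordinates that lie below their starred values until $z=1$, and this strictly increases $G$. It therefore suffices to treat $z\ge1$.

Put $u=x-x^*$, $v=y-y^*$ and $\varphi=u/(\beta+x)$. Using $x/(\beta+x)=(x^*+\beta\varphi)/K$ and (16), we find
$$\begin{aligned}z(G^*-G)&=(1+z)x\varphi+\frac{yv}{\beta'+y}-\alpha_Hzu\\&=\frac{\beta u}{K}\big[(1+z)\varphi-\omega(u+v)\big]+\alpha_Lu+\frac{yv}{\beta'+y}\\&=\frac{\beta u}{K}(P\varphi-\omega v)+\alpha_L(z-1)+\frac{(1-\alpha_L)v^2}{\beta'+y},\end{aligned}\tag{18}$$
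where $P=(1-\omega\beta)+(1-\omega)x+y>0$.

If $uv\le0$, the last line is positive unless $u=v=0$. The case $u,v<0$ cannot occur, because $z\ge1$ would force $z^*>1$ and hence $y^*=0$.

It remains to treat $u,v>0$. Then $0<\varphi<1$ and $u/K=\varphi/(1-\varphi)$. Also $P\ge P_0+v$, with $P_0=(1-\omega)x^*+y^*$. The last two terms of (18) sum to at least $v^2/(\beta'+v)$. Since $(\omega-\varphi)/(1-\varphi)\le\omega$,
$$z(G^*-G)\ge\beta P_0\varphi^2-\beta\omega\varphi v+\frac{v^2}{\beta'+v}.$$
For $0\le\theta\le1$,
$$\frac{v^2}{\beta'+v}\ge2\theta v-\theta^2(\beta'+v)\ge\theta v-\beta'\theta^2.$$
Take $\theta=\beta\omega\varphi$, and note that $\beta\beta'=n_Hn_L\le1/4$. This gives
$$z(G^*-G)\ge\beta\varphi^2\big(P_0-\omega^2/4\big).$$

Finally, we show that $P_0>\omega^2/4$. This is clear if $y^*\ge1/4$. Otherwise $x^*>3/4$, and $n_Lx^*\le n_Hz^*_H=n_H$ gives $n_H>3/7$.

Suppose that $\omega\ge4/5$. Then $\beta\le5/4$ by (17), so $n_HB=n_H^2/\beta>1/8$. Equation (6) gives $\alpha_H\le1/(n_HB+1)<8/9$, and (17) gives $\omega<4/5$, a contradiction. Hence $\omega<4/5$, and $P_0\ge1-\omega>1/5>\omega^2/4$. This proves Lemma 2.

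### E. Adder fractions and degree distributions

If $\alpha^*_+=0$, then $w^*_{++}=0$. Averaging (10) over the $++$ block in the steady state gives $\langle\alpha_+\rangle\le C\langle\|W-w^*\|\rangle+C\kappa/N\to0$. In what follows, community sums run over those with $\alpha^*_\sigma>0$, and $\Delta_\sigma=\alpha_\sigma-\alpha^*_\sigma$.

Per MCS, node $i$ gains links at rate $\mathrm{av}_j[c_{ij}B_{ij}(a_i+a_j)+e_{ij}]$ and loses them at rate $\mathrm{av}_j\,c_{ij}W_{ij}(g_i+g_j)$. Replace $W$ by $w^*$, and $g_j$ by $(1-a_j)/z^*_j$. The error, averaged in absolute value over $i$, is at most $C\|W-w^*\|$. This holds even though $g$ is correlated with $W$, because the norm is a maximum over all test vectors.

Thus, up to errors that vanish in mean, a node of degree $k$ in community $\sigma$ has the nonnegative gain and loss rates
$$\tilde R^a(k)=R^a_\sigma(k)+\sum_\tau b_{\sigma\tau}\Delta_\tau,\qquad\tilde R^c(k)=R^c_\sigma(k)-\sum_\tau d_{\sigma\tau}\Delta_\tau.$$

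Let $F_\sigma(k)$ be the instantaneous fraction of the community with degree at most $k$, minus $\sum_{l\le k}p^*_\sigma(l)$. Then $F_\sigma(\lfloor\kappa\rfloor)=\Delta_\sigma$. By the balance relation for $p^*_\sigma$, the drift of $F_\sigma(k)$ is
$$\begin{aligned}&\tilde R^c(k+1)\,[F_\sigma(k+1)-F_\sigma(k)]+\tilde R^a(k)\,[F_\sigma(k-1)-F_\sigma(k)]\\&\qquad-\sum_\tau q_{\sigma\tau}(k)\Delta_\tau+E_\sigma(k),\end{aligned}\tag{19}$$
where $q_{\sigma\tau}(k)=b_{\sigma\tau}p^*_\sigma(k)+d_{\sigma\tau}p^*_\sigma(k+1)$ and $\sum_k\langle|E_\sigma(k)|\rangle\to0$.

Consider $\sum_\sigma n_\sigma\sum_k\Theta(F_\sigma(k))$, with $\Theta(x)=\sqrt{x^2+\varepsilon^2}-\varepsilon$. The function $\Theta$ is convex, with $|\Theta'|\le1$, $\Theta''\le1/\varepsilon$ and $\Theta(x)\ge|x|-\varepsilon$. The drift of this sum has three parts.

1. *The first line of (19).* Use convexity and sum by parts. The rates vary with $k$ only across $\kappa$, so this part is at most $-\sum_\sigma n_\sigma\Omega_\sigma\Theta(\Delta_\sigma)$.

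2. *The terms in $q$.* Each is at most $n_\sigma q_{\sigma\tau}(k)|\Delta_\tau|$, and those with $\tau=\sigma$ and $k=\lfloor\kappa\rfloor$ are nonpositive. Moreover, $n_\sigma\sum_kq_{\sigma\tau}(k)=n_\sigma(b_{\sigma\tau}+d_{\sigma\tau})$ is symmetric in $\sigma$ and $\tau$. This part is therefore at most $\sum_\sigma n_\sigma[\Omega_\sigma-q_{\sigma\sigma}(\lfloor\kappa\rfloor)]\,|\Delta_\sigma|$.

3. *The remainders.* The errors $E_\sigma$ contribute $o(1)$ in mean. An update changes at most two values of $F$, each by $O(1/N)$, so second-order terms contribute at most $C/(N\varepsilon)$.

The mean drift vanishes in the steady state. Hence
$$\sum_\sigma n_\sigma q_{\sigma\sigma}(\lfloor\kappa\rfloor)\,\langle|\Delta_\sigma|\rangle\le C\varepsilon+\frac{C}{N\varepsilon}+o(1).$$
The coefficients on the left are positive and independent of $\kappa$ and $N$. Taking the limit and then $\varepsilon\to0$ proves (ii).

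We may now replace $\tilde R$ by $R$ with a vanishing error. Stationarity of each $F_\sigma(k)$ gives
$$\sum_k\big|R^c_\sigma(k+1)p_\sigma(k+1)-R^a_\sigma(k)p_\sigma(k)\big|\to0.$$
Iterate this relation away from $\kappa$ in both directions. Because $r_<,r_><1$, on each side $p_\sigma$ is within $o(1)$ in $\ell^1$ of a geometric sequence with the corresponding ratio. Part (ii) fixes the total weight on each side. This proves (iii) and completes the proof of the theorem.

## VI. Polarization

Reference [7] measures polarization by
$$\Pi=\frac12\sum_\sigma\frac{(\bar\ell_\sigma)_\sigma-(\bar\ell_\sigma)_{-\sigma}}{(\bar\ell_\sigma)_\sigma+(\bar\ell_\sigma)_{-\sigma}},$$
where $(\bar\ell_\tau)_\sigma$ is the mean number of $\tau$-neighbors of a $\sigma$-node. By (i), $(\bar\ell_\tau)_\sigma/\kappa\to n_\tau w^*_{\sigma\tau}$. Equation (6) then gives
$$\Pi\to\begin{cases}\dfrac{1-w^*_\times}{1-m^2(w^*_\times)^2},&J\ge J_c,\\[10pt]-\dfrac{n_-w^*_\times}{1+|m|w^*_\times},&J\le J_c.\end{cases}$$
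Since $S(1)=2(B-1)$ and $S$ is increasing, $1-w^*_\times$ has the sign of $J$. The limit of $\Pi$ therefore has the sign of $J$ for all community sizes, as proposed in Refs. [7,8].

## VII. Discussion and conclusion

We have determined the steady state of the two-community PDN with homophily for $1\ll\kappa\ll N$. The overwhelming transition is a sharp, continuous transition on the line (7), with order parameter (9). In this limit there is no further phase, no coexistence of macroscopic states, and no persistent oscillation of link densities or adder fractions.

The derivation of (14) also applies to the initially empty graph used in simulations. It then bounds the time average of the mean distance to $w^*$ over $T\kappa$ MCS. This is consistent with the relaxation time of order $\kappa$ observed in Ref. [7].

The theorem does not resolve fluctuations of size $\sqrt\kappa$. The Gaussian shape of the overwhelmed minority's distribution, the binomial law of a node's cross-links and the rounding of the transition at finite $\kappa$ therefore remain mean-field or numerical results [7,8]. The regime of fixed $\kappa/N>0$ is also not covered.
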